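# Information bounds for multiplicities in rapidity windows of the dipole cascade without the Gamma hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

For Poisson counts of one Gamma source in three rapidity windows, Adelaja, Prygarin and Shekh Yusuf bounded the information shared by the outer counts at fixed middle count by a Gaussian value, and this value by $\tfrac12\ln(4/3)$ for windows of one width. We prove a strictly smaller bound under a much weaker hypothesis. The total multiplicity distribution need only be log-concave, or have a recurrence ratio $(N+1)P(N+1)/P(N)$ of slope at most one. The ceiling $\tfrac12\ln(4/3)$ therefore holds at every multiplicity for all sources with a log-concave density of $W$ or of $\ln W$. For sources of arbitrary law we prove a uniform ceiling at high multiplicity, $22/15$ times as large, and show that lattice sources reach $1.30$ times the Gamma ceiling. For the pure state built on a log-concave multiplicity distribution, the quantum conditional mutual information of the windows has the sharp ceiling $\ln(4/3)$.

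## 1. Introduction

The entanglement entropy picture of Kharzeev and Levin [1] rests on Mueller's dipole cascade without transverse dimensions [2]. In this model the counts $n_1,n_2,n_3$ in three consecutive rapidity windows are Poisson counts of one Gamma source $W$, whose shape $k$ is the number of initial dipoles. Let $\lambda_j$ be their means and $\Lambda=\lambda_1+\lambda_2+\lambda_3$, and put

$$
I_G(\beta)=\tfrac12\ln\frac{(\beta+\lambda_1+\lambda_2)(\beta+\lambda_2+\lambda_3)}{(\beta+\lambda_2)(\beta+\Lambda)},\qquad I_*=I_G(0).
$$

Adelaja, Prygarin and Shekh Yusuf [3] call $I(n_1\!:\!n_3\,|\,n_2)$ the information left. They prove that it is below the Gaussian value $I_G(k)$, which is below the ceiling $\tfrac12\ln(4/3)$ when $\lambda_1\lambda_3\le\lambda_2^2$. Their proof needs the Gamma law, and they show that the Gaussian value formed from second moments fails for other laws. Whether the ceiling survives is left open. The question matters because a fluctuating start of the cascade, or a background, already makes the source non-Gamma.

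We keep Poisson counting of one source and let its law vary. Let $P(N)$ be the distribution of $N=n_1+n_2+n_3$, and let $g(N)=(N+1)P(N+1)/P(N)$ be its recurrence ratio. For the negative binomial this ratio is linear, with slope $\Lambda/(\Lambda+k)$ [4]. We assume one of two conditions:

- **(A)** For some $\beta\ge0$ and all $N$, $\;g(N+1)-g(N)\le\Lambda/(\Lambda+\beta)$.
- **(B)** For all $N\ge1$, $\;P(N)^2\ge P(N-1)P(N+1)$. In this case we set $\beta=0$.

With $\varphi(v)=(1+v)\ln(1+v)-v$, either condition gives

$$
I(n_1\!:\!n_3\,|\,n_2)\;\le\;B(\beta)\equiv\int_0^{\lambda_1}\!\!da\int_0^{\lambda_3}\!\!db\;\varphi\!\left(\frac1{\beta+\lambda_2+a+b}\right)\;<\;I_G(\beta)\;\le\;I_*\;\le\;\tfrac12\ln\tfrac43 . \tag{1}
$$

Only the last inequality needs $\lambda_1\lambda_3\le\lambda_2^2$. The Gamma source satisfies (A) with $\beta=k$, so Eq. (1) contains both inequalities of Ref. [3] and strictly sharpens the first.

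Some condition on the source is necessary, but dropping it costs less than a factor $3/2$ at high multiplicity. For given ratios $\lambda_1:\lambda_2:\lambda_3$ and every $\epsilon>0$ there is a number $x_0$, independent of the source and of the overall scale of the means, such that

$$
I(n_1\!:\!n_3\,|\,n_2)\;\le\;\tfrac{22}{15}\,I_*+\epsilon+\ln\!\left(1+\frac{\lambda_1}{\lambda_2}\right)\Pr(\lambda_2W<x_0). \tag{2}
$$

The factor $22/15$ cannot be replaced by $1.30$. For three equal means, the best ceiling valid for all sources at high multiplicity thus lies between $0.187$ and $0.211$, while $\tfrac12\ln(4/3)\simeq0.144$.

Reference [3] also constructs a pure state whose quantum conditional mutual information $Q$ exceeds $\tfrac12\ln(4/3)$, and gives no bound on $Q$. Under (B) we prove for this state

$$
Q\;<\;2I_*\;\le\;\ln\tfrac43 , \tag{3}
$$

again with $\lambda_1\lambda_3\le\lambda_2^2$ in the last step. The constant is optimal.

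Lappi and McLerran [5] and Bzdak [6] obtained the limit one half on a correlation at fixed multiplicity, whose Gaussian information is $\tfrac12\ln(4/3)$. Our starting point is the derivative of the information in Poisson noise, due to Guo, Shamai and Verdú [7] and Atar and Weissman [8]. Kireeva and Mourrat [9] and Gorle and Weissman [10] express second derivatives as conditional mutual informations, and Yu and Johnson [11] prove concavity of entropy under thinning. These results fix the sign of a second derivative, whereas we need its size.

In Gaussian noise that size is the mean squared posterior variance. At unit noise, Guo, Wu, Shamai and Verdú [12] bound it by $48$ and Dytso et al. [13] by $3$. We lower the constant to $22/15$. Li [14] bounds the risk of predicting one Poisson count from another. His result implies that the information left is below $0.52\ln2\simeq0.36$ for equal means and any source, the best earlier bound we know in that generality.

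Section 2 writes the information left as an integral of one function, and Sec. 3 proves Eq. (1). Section 4 identifies sources that satisfy (A) or (B). Sections 5 and 6 prove Eqs. (2) and (3).

## 2. The counts of one source

Throughout, $W\ge0$ has unit mean and a finite third moment. Given $W$, the counts $n_j$ are independent and Poisson with means $\lambda_jW$. Logarithms are natural.

Consider a single count $n$ of conditional mean $\lambda W$, with distribution $P_\lambda(n)$. With $\mu_n=\mathbb E[W^ne^{-\lambda W}]$ we have $P_\lambda(n)=\lambda^n\mu_n/n!$. The posterior mean and relative variance of the source are

$$
m_n=\mathbb E[W|n]=\frac{\mu_{n+1}}{\mu_n}=\frac{(n+1)P_\lambda(n+1)}{\lambda P_\lambda(n)},\qquad
v_n=\frac{\mathrm{Var}(W|n)}{m_n^2}=\frac{m_{n+1}}{m_n}-1\ge0. \tag{4}
$$

In particular $g(N)=\Lambda m_N$ at $\lambda=\Lambda$.

Let $J(\lambda)$ be the mutual information of $W$ and $n$. Conditional independence gives

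$$
I(n_1\!:\!n_3|n_2)=I(W\!:\!n_1|n_2)-I(W\!:\!n_1|n_2,n_3).
$$

The sum of any set of counts is sufficient for $W$. Therefore

$$
I(n_1\!:\!n_3\,|\,n_2)=J(\lambda_1+\lambda_2)+J(\lambda_2+\lambda_3)-J(\Lambda)-J(\lambda_2). \tag{5}
$$

References [7, 8] show that

$$
J'(\lambda)=\mathbb E[W\ln W]-\mathbb E[m_n\ln m_n] \tag{6}
$$

whenever the first term is finite. A second differentiation, justified in Appendix A, gives $J''=-G$, and Eq. (5) becomes

$$
I(n_1\!:\!n_3\,|\,n_2)=\int_0^{\lambda_1}\!\!da\int_0^{\lambda_3}\!\!db\;G(\lambda_2+a+b),\qquad
G(\lambda)=\sum_{n\ge0}P_\lambda(n)\,m_n^2\,\varphi(v_n). \tag{7}
$$

We also use the function of Ref. [3],

$$
\chi(z)=z^2\varphi(1/z)=z(z+1)\ln(1+1/z)-z,\qquad\chi(0)=0 .
$$

Since $\varphi'(v)=\ln(1+v)$, the function $\varphi$ increases and satisfies $\varphi(v)<v^2/2$ for $v>0$. Hence $0\le\chi<\tfrac12$. The trapezoid rule for the convex function $1/x$ gives

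$$
\chi''(z)=2\ln(1+1/z)-\frac1z-\frac1{z+1}<0 .
$$

So $\chi$ is concave and, being non-negative on the half-line, increasing.

## 3. The bound on the information left

Conditions (A) and (B) concern the mean $\Lambda$, while Eq. (7) involves every mean between $\lambda_2$ and $\Lambda$. We first show that both conditions pass to smaller means.

A count $n$ of mean $\lambda<\Lambda$ is obtained by keeping each of the $N$ particles with probability $t=\lambda/\Lambda$. Given $n$, the law of $N$ is proportional to $\alpha_N\binom Nn$, where $\alpha_N=P(N)(1-t)^N$. Raising $n$ by one multiplies this law by a factor proportional to $N-n$, which increases with $N$. The conditional mean of a non-increasing function of $N$ is therefore non-increasing in $n$.

Condition (A) says that $(\Lambda+\beta)m_N(\Lambda)-N$ is non-increasing in $N$. Given $W$, the discarded count $N-n$ is independent of $n$ and has mean $(\Lambda-\lambda)W$. Thus

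$$
\mathbb E\big[(\Lambda+\beta)\,m_N(\Lambda)-N\;\big|\;n\big]=(\lambda+\beta)\,m_n(\lambda)-n .
$$

The right-hand side is then non-increasing in $n$. With $z=\lambda+\beta$, Eq. (4) turns this into

$$
v_n\le\frac1{z\,m_n}\qquad\text{under (A)}. \tag{8}
$$

For (B), write $P_\lambda(n)=[t/(1-t)]^n\sigma_n$ with $\sigma_n=\sum_N\alpha_N\binom Nn$. The identity $\binom N{n+1}=\sum_{j<N}\binom jn$ gives

$$
\frac{\sigma_{n+1}}{\sigma_n}=\mathbb E\Big[\sum_{i\ge1}\frac{\alpha_{N+i}}{\alpha_N}\;\Big|\;n\Big].
$$

Each ratio in the sum is non-increasing in $N$, because $\alpha_N$ is log-concave. So $P_\lambda$ is log-concave, a known stability property [15]. By Eq. (4),

$$
v_n\le\frac1{n+1}\qquad\text{under (B)}. \tag{9}
$$

We now bound $G$. Under (A), we insert Eq. (8) into Eq. (7) and use the concavity of $\chi$ with $\mathbb E\,m_n=1$:

$$
G(\lambda)\le\frac{\mathbb E\,\chi(z\,m_n)}{z^2}\le\frac{\chi(z)}{z^2}=\varphi\!\left(\frac1{\lambda+\beta}\right). \tag{10}
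$$

Under (B), we use Eq. (4) twice to shift the weight by two units:

$$
\lambda^2P_\lambda(n)\,m_n^2\,\varphi(v_n)=(n+1)(n+2)\,P_\lambda(n+2)\,\frac{\varphi(v_n)}{1+v_n}.
$$

The function $\varphi(v)/(1+v)$ increases. At $v=1/(n+1)$ it equals $\chi(n+1)/[(n+1)(n+2)]$. Equation (9) therefore gives

$$
\lambda^2G(\lambda)\le\sum_{n\ge1}P_\lambda(n)\,\chi(n-1)\le\mathbb E\,\chi(n)\le\chi(\lambda). \tag{11}
$$

This is the bound (10) with $\beta=0$.

Integrating in Eq. (7) proves the first inequality of Eq. (1). The second follows from $\varphi(1/z)<1/(2z^2)$ and

$$
\int_0^{\lambda_1}\!\!da\int_0^{\lambda_3}\!\!db\;\frac1{2(\beta+\lambda_2+a+b)^2}=I_G(\beta). \tag{12}
$$

This integral decreases with $\beta$, which gives the third. The last is the elementary step of Ref. [3]. With $c_j=\lambda_j/\lambda_2$ it is equivalent to $3c_1c_3\le1+c_1+c_3$. For $c_1c_3\le1$ this holds because $3c_1c_3\le1+2\sqrt{c_1c_3}$. Equation (1) is proved.

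For the Gamma source, Eq. (8) is an equality and $G=\mathbb E\chi(k+n)/(k+\lambda)^2$. The only loss in Eq. (1) up to $B(k)$ is then Jensen's inequality, and the ratio of the information left to $B(k)$ tends to one in two limits:

- As the means tend to zero, both quantities are $\lambda_1\lambda_3\varphi(1/k)$ at leading order. The ratio to the Gaussian value stays below one in this limit.
- As $\lambda_2\to\infty$, $\mathbb E\chi(k+n)\to\tfrac12$. At equal means this also shows that the ceiling in Eq. (1) cannot be lowered.

For one dipole, splitting rate $0.4$ and unit windows starting at the origin, Ref. [3] reports the information $0.0379$ and the Gaussian value $0.0447$. Termwise integration of the power series of $\varphi$ gives $B(1)\simeq0.0395$, which closes about three quarters of the gap.

## 4. Source laws, displacements and backgrounds

Conditions (A) and (B) refer only to a one-window multiplicity distribution. They also follow from simple properties of the density $f$ of the source.

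Condition (A) holds if $e^{\beta w}wf(w)$ is a log-concave function of $u=\ln w$. The posterior density of $u$ given $N$ then has the form $e^{-\Phi(u)}$, where $\Phi$ is the sum of a convex function and $(\Lambda+\beta)e^u$. The Brascamp–Lieb inequality [16] states that $\mathrm{Var}\,F\le\mathbb E[F'^2/\Phi'']$ for such a density. A non-smooth convex part is treated by approximation. Taking $F=e^u$ gives

$$
\mathrm{Var}(W|N)\le\frac{m_N}{\Lambda+\beta},
$$

which is (A) by Eq. (4).

With $\beta=0$ this covers every source for which $\ln W$ has a log-concave density. Examples are the Gamma, lognormal, Weibull and uniform laws. Products of independent sources of this kind are also covered, since convolution preserves log-concavity [17].

Condition (B) holds if $f$ itself is log-concave. Indeed, Karlin, Proschan and Barlow [18] prove that $\int_0^\infty w^Nq(w)\,dw/N!$ is log-concave in $N$ for every log-concave density $q$. We apply this to $q\propto e^{-\Lambda w}f$.

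Two effects that take the counts outside the law of Ref. [3] are therefore harmless for the ceiling.

The first is a displacement $\eta$ in rapidity that is common to all particles of an event. Let it be bounded, independent of the cascade, and such that the windows stay within the cascade. At the constant splitting rate $\Delta$, it multiplies all three means by $e^{-\Delta\eta}$ and so adds $-\Delta\eta$ to $\ln W$. If $\eta$ has a log-concave density, (A) holds with $\beta=0$ at every $k>0$.

The second is an independent Poisson background that forms the same fraction $\kappa$ of each window mean. It replaces $W$ by $(1-\kappa)W+\kappa$, whose density is log-concave for $k\ge1$. So (B) holds.

Independent migration and loss of particles change the means and leave the source unchanged [3]. Equation (1) then applies with the observed means.

## 5. Beyond log-concave sources

We now impose neither (A) nor (B). The proof of Eq. (2) has three ingredients: a rough bound valid at all multiplicities, an inequality in Gaussian noise, and a reduction of the general source to narrow ones.

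For the rough bound, let $X=\lambda W$ and $\ell(x,y)=x\ln(x/y)-x+y$. Equation (6) reads $\lambda J'=\mathbb E\,\ell(X,\lambda m_n)$. Replacing $\lambda m_n$ by $n+1$ adds the non-negative term $\mathbb E\,\ell(\lambda m_n,n+1)$. Hence

$$
\lambda J'(\lambda)\le1+\mathbb E\Big[X\ln\frac X{n+1}\Big]\le1+\mathbb E\Big[X\Big(\frac X{n+1}-1\Big)\Big]\le1,
$$

because $\mathbb E[X/(n+1)\,|\,X]=1-e^{-X}$. Since $J$ increases, Eq. (5) gives

$$
I(n_1\!:\!n_3\,|\,n_2)\le J(\lambda_1+\lambda_2)-J(\lambda_2)\le\ln(1+\lambda_1/\lambda_2). \tag{13}
$$

This is a weaker, elementary form of Li's bound [14].

For the Gaussian inequality, let $Y=A+Z$, with $A$ bounded and $Z$ an independent standard normal variable. Let $p$ be the density of $Y$, and put $S=p'/p$ and $V(y)=\mathrm{Var}(A|Y=y)$. We claim that, whatever the law of $A$,

$$
\mathbb E\,V^2\le\tfrac{22}{15}. \tag{14}
$$

Up to a constant, $\ln p(y)+y^2/2$ is a cumulant generating function. Its derivatives at $y$ are the posterior cumulants of $A$ [19]. Thus $V=1+S'$, and the posterior deviation $\delta=A-\mathbb E[A|Y]$ has third moment $V'$ and fourth moment $V''+3V^2$. It follows that

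$$
0\le\mathbb E\big[(\delta^2-V+4S\delta)^2\,\big|\,Y\big]=V''+2V^2+8SV'+16S^2V. \tag{15}
$$

We average over $Y$ and integrate by parts, using $\mathbb E F'=-\mathbb E[SF]$, in the manner of McKean [20]. No boundary terms arise, since $S$ grows at most linearly, $V$ and its derivatives are bounded, and $p$ has Gaussian tails. The choices $F=V'$ and $F=SV$ give

$$
\mathbb E V''=-\mathbb E[SV'],\qquad \mathbb E[SV']=\mathbb EV-\mathbb EV^2-\mathbb E[S^2V].
$$

The choices $F=S$ and $F=S^3$ give

$$
\mathbb EV=1-\mathbb ES^2,\qquad \mathbb E[S^2V]=\mathbb ES^2-\tfrac13\mathbb ES^4 .
$$

The average of Eq. (15) therefore becomes

$$
5\,\mathbb EV^2\le7\,\mathbb EV+9\,\mathbb E[S^2V]=7+\mathbb E\big[2S^2-3S^4\big]\le7+\tfrac13 .
$$

This proves Eq. (14). Truncation and Fatou's lemma extend it to unbounded $A$.

For a bounded variable $\xi$, let $\mathcal J(\gamma)$ be the mutual information of $\xi$ and $\sqrt\gamma\,\xi+Z$. Reference [12] proves that $-\gamma^2\mathcal J''(\gamma)=\tfrac12\mathbb EV^2$, with $A=\sqrt\gamma\,\xi$. Equations (14) and (12) then give, with $c_j=\lambda_j/\lambda_2$,

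$$
\mathcal J(1+c_1)+\mathcal J(1+c_3)-\mathcal J(1+c_1+c_3)-\mathcal J(1)\le\tfrac{22}{15}I_* . \tag{16}
$$

To return to Poisson counts, put $U=2\sqrt{\lambda_2W}$. Suppose first that the source is narrow, with $U=U_0+\xi$ and $0\le\xi\le L$. Appendix A shows that at fixed $L$ and $\gamma$

$$
J(\gamma\lambda_2)-\mathcal J(\gamma)\to0\qquad\text{as }U_0\to\infty,\ \text{uniformly in the law of }\xi. \tag{17}
$$

By Eqs. (5) and (16) there is then a number $U_*$, depending only on $L$, $\epsilon$ and the ratios, such that every narrow source with $U_0\ge U_*$ has information left at most $\tfrac{22}{15}I_*+\epsilon/2$.

A general source is cut into cells of length $L>2$ in $U$. For a shift $\omega\in[0,1)$, define the cell index and its estimate from the middle count by

$$
C=\lfloor U/L+\omega\rfloor,\qquad \hat C=\lfloor2\sqrt{n_2}/L+\omega\rfloor .
$$

The average of $|C-\hat C|$ over $\omega$ is $|U-2\sqrt{n_2}|/L$. A Poisson count $n$ of mean $x>0$ obeys $\mathbb E|\sqrt n-\sqrt x|\le\mathbb E|n-x|/\sqrt x\le1$. Some shift therefore has $\mathbb E|C-\hat C|\le\nu$, where $\nu=2/L$. Comparing the law of $C-\hat C$ with the law on the integers proportional to $\nu^{|j|}$ gives

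$$
H(C|n_2)\le H(C-\hat C)\le\nu\ln\frac1\nu+\ln\frac{1+\nu}{1-\nu}.
$$

We fix $L$ so large that the right-hand side is at most $\epsilon/2$. This choice does not depend on the source. The chain rule now gives

$$
I(n_1\!:\!n_3|n_2)\le I(n_1,C\!:\!n_3|n_2)\le\frac\epsilon2+\sum_c\Pr(C=c)\,I(n_1\!:\!n_3|n_2,C=c).
$$

Within one cell the counts are again Poisson counts of one source, with the same ratios of means. A cell whose lower end is at least $U_*$ has information left at most $\tfrac{22}{15}I_*+\epsilon/2$. The other cells lie in $U<U_*+L$ and obey Eq. (13). This proves Eq. (2), with $x_0=(U_*+L)^2/4$.

It remains to show that a factor above one is needed. Take three equal means, and let $\xi$ be uniform on $M$ points with spacing $h$. Let $U_0\to\infty$ and then $M\to\infty$. Appendix A shows that the information left tends to

$$
\tfrac12\ln\tfrac43+D(u_1)+D(u_3)-2D(u_2),\qquad u_\gamma=e^{-4\pi^2/(\gamma h^2)}, \tag{18}
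$$

where

$$
D(u)=\sum_{j\ge1}\frac{2(-1)^{j-1}u^{j(j+1)/2}-u^j}{j\,(1-u^j)} . \tag{19}
$$

Choose $h$ so that $u_\gamma=(2/5)^{6/\gamma}$. Then $(u_1,u_2,u_3)=(0.004096,\,0.064,\,0.16)$. The terms with $j>5$ add up to less than $10^{-5}$ in absolute value, and the series gives

$$
D(u_1)\simeq0.00410,\qquad D(u_2)\simeq0.06596,\qquad D(u_3)\simeq0.17159 .
$$

The limit (18) is $0.1876$, which exceeds $1.30\times\tfrac12\ln(4/3)$. Sources with finitely many values therefore violate the Gamma ceiling by more than thirty percent at arbitrarily high multiplicity.

For windows with $\lambda_1\lambda_3\le\lambda_2^2$, the two ceilings test different hypotheses. An information left above $\tfrac12\ln(4/3)$ excludes all the sources of Sec. 4. In the high-multiplicity limit, a value above $0.211$ excludes Poisson counting of one source, whatever its law.

## 6. The quantum information in the entanglement entropy picture

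Reference [3] considers the pure state

$$
\sum_{n_1,n_2,n_3}\sqrt{P(n_1,n_2,n_3)}\;|n_1,n_2,n_3\rangle\,|e_N\rangle ,
$$

where the $|e_N\rangle$ are orthonormal states of the remainder of the system. We take the same state for a general source.

The reduction of its entropies in Ref. [3] uses only the multinomial split of the counts. For any set of windows, the split of their total is independent of the other counts, and the state of the complement determines that total. The Schmidt coefficients are therefore the square roots of the probabilities of the total. If $H(\lambda)$ is the Shannon entropy of $P_\lambda$, the quantum conditional mutual information is

$$
Q=H(\lambda_1+\lambda_2)+H(\lambda_2+\lambda_3)-H(\Lambda)-H(\lambda_2). \tag{20}
$$

We have $H(\lambda)=J(\lambda)+\mathbb E\,H_0(\lambda W)$, where $H_0(x)=x-x\ln x+\mathbb E\ln n!$ is the entropy of a Poisson count of mean $x$. Its second derivative is

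$$
H_0''(x)=-\frac1x+\mathbb E\ln\frac{n+2}{n+1}.
$$

Multiplying by $x^2$ shifts the Poisson weight by two units, and

$$
-x^2H_0''(x)=\sum_{n\ge1}e^{-x}\frac{x^n}{n!}\,\big[1-\chi(n-1)\big].
$$

This quantity is bounded, so we may average it over the source:

$$
-\lambda^2H''(\lambda)=\lambda^2G(\lambda)+\sum_{n\ge1}P_\lambda(n)\big[1-\chi(n-1)\big].
$$

Under (B), the first inequality of Eq. (11) cancels the terms containing $\chi$ exactly. What remains is

$$
-\lambda^2H''(\lambda)\le1-P_\lambda(0)<1\qquad\text{for }\lambda\le\Lambda. \tag{21}
$$

Writing Eq. (20) as the double integral of $-H''$ and using Eq. (12) proves Eq. (3).

The result covers every integer number of initial dipoles, since the negative binomial is log-concave for $k\ge1$. For one dipole, $H(\lambda)=(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda$, and the first inequality of Eq. (21) is an equality. Then $Q\to2I_*$ as the means grow in fixed ratios, so $\ln(4/3)$ is the least upper bound. The value $0.1558$ found in Ref. [3] lies between the classical ceiling and this quantum one. Equation (3) concerns the state written above, and not every state with the same counting statistics.

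## 7. Conclusions

The ceiling $\tfrac12\ln(4/3)$ does not require a Gamma source. It follows from either of two inequalities on the total multiplicity distribution, and the same argument gives the bound $B(\beta)$, which is smaller than the Gaussian value even for the original cascade. For a source of arbitrary law the ceiling can fail. At high multiplicity and equal means, the largest possible information left is between $1.30$ and $22/15$ times the ceiling. For log-concave multiplicities, the quantum ceiling is exactly twice the classical one.

We have not determined the optimal factor for arbitrary sources, and the threshold $x_0$ in Eq. (2) is not explicit. All results assume Poisson counting of one source, so they do not apply to the cascade with transverse dimensions.

## Appendix A. Derivations

**The second derivative.** Let $T_n=P_\lambda(n)\,m_n\ln m_n=(\lambda^n/n!)\,\mu_{n+1}\ln m_n$ be the terms of the last expectation in Eq. (6). Primes denote derivatives in $\lambda$. From $\mu_n'=-\mu_{n+1}$ we get $(\ln m_n)'=m_n-m_{n+1}$, and hence

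$$
T_n'=P_\lambda(n)\,m_n^2\,\varphi(v_n)+r_{n-1}-r_n,\qquad
r_n=\frac{n+1}\lambda\,P_\lambda(n+1)\,m_{n+1}\ln m_{n+1},
$$

with $r_{-1}=0$. Since $|m\ln m|\le1+m^2$ and $m_n^2\le\mathbb E[W^2|n]$,

$$
\sum_n|r_n|\le\frac{\mathbb E[n(1+W^2)]}\lambda=1+\mathbb EW^3 .
$$

The integral of $r_n$ over any compact interval of positive means therefore tends to zero as $n\to\infty$. We sum $T_n'$ up to a finite $n$ and integrate over $[\lambda,\lambda']$. The remaining terms are non-negative, so monotone convergence gives $J'(\lambda)-J'(\lambda')=\int_\lambda^{\lambda'}G$. Equation (7) follows from Eq. (5).

**The Gaussian limit.** We use the standard local expansion of the likelihood ratio. Given $\xi$, the count in Eq. (17) has mean $\gamma(U_0+\xi)^2/4$. Take as reference the Poisson law of mean $x=\gamma U_0^2/4$, and put $\zeta=(n-x)/\sqrt x$. The likelihood ratio $R$ satisfies

$$
\ln R=2n\ln\Big(1+\frac\xi{U_0}\Big)-\frac\gamma4\big(2U_0\xi+\xi^2\big)
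=\sqrt\gamma\,\xi\zeta-\frac{\gamma\xi^2}2+O\Big(\frac{1+|\zeta|}{U_0}\Big),
$$

uniformly for $0\le\xi\le L$.

The mutual information is the mean, under the reference law, of $\langle R\ln R\rangle-\langle R\rangle\ln\langle R\rangle$. Here the brackets average over $\xi$. Dropping the error term in $\ln R$ changes this function by at most $Ke^{K|\zeta|}/U_0$, with $K$ depending only on $L$ and $\gamma$.

The resulting function of $\zeta$ has mean $\mathcal J(\gamma)$ under the standard normal law. This function and its derivative are bounded by $Ke^{K|\zeta|}$, uniformly in the law of $\xi$. As $U_0\to\infty$, the variable $\zeta$ converges in law to a standard normal variable, and its exponential moments stay bounded. The means therefore converge uniformly over this locally equicontinuous family, which proves Eq. (17).

**The lattice source.** Let $d=h\sqrt\gamma$, and let $\mathcal N$ be the standard normal density. Then $\mathcal J(\gamma)=\ln M-H(\xi|Y)$. The entropy $H(\xi|Y)$ is the average over the $M$ lattice points of

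$$
\mathbb E\ln\frac{\sum_i\mathcal N(Z+id)}{\mathcal N(Z)},
$$

where $i$ runs over the offsets of the $M$ points from the given one. Each such term is non-negative, and it increases to its value for the infinite lattice as the distance to both ends grows.

Poisson summation gives

$$
\sum_{i\in\mathbb Z}\mathcal N(y+id)=\frac{\vartheta(2\pi y/d)}d,\qquad
\vartheta(\theta)=1+2\sum_{j\ge1}u^{j^2/2}\cos j\theta,\qquad u=e^{-4\pi^2/d^2}.
$$

As $M\to\infty$, therefore,

$$
H(\xi|Y)\to\tfrac12\ln(2\pi e)-\ln d+\mathbb E\ln\vartheta(2\pi Z/d).
$$

The logarithm of Jacobi's triple product for $\vartheta$ is

$$
\ln\vartheta(\theta)=\sum_{j\ge1}\frac{2(-1)^{j-1}u^{j/2}\cos j\theta-u^j}{j\,(1-u^j)} .
$$

Since $\mathbb E\cos(2\pi jZ/d)=u^{j^2/2}$, its mean is the function $D(u)$ of Eq. (19). By Eqs. (5) and (17), the information left at equal means tends to $2\mathcal J(2)-\mathcal J(1)-\mathcal J(3)$. In this combination $\ln M$ cancels and the terms $\ln d$ give $\tfrac12\ln(4/3)$, which proves Eq. (18).
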